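\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,booktabs,float}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}

\title[Going down twice]{Quadratic points on $X_0(N)$ for $N\leq 100$ by going down twice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modular curves, quadratic points, isogenies}

\begin{document}

\begin{abstract}
We give a simpler proof of Najman and Novak's classification of the quadratic points on $X_0(N)$ for
$$N\in\{66,70,78,82,84,86,87,88,90,93,96,99\}.$$
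We go down to a lower level along both degeneracy maps, and then count points on an Atkin--Lehner quotient modulo one small prime. Given the published tables at the lower levels and a few coefficients of newforms, every step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

To know which cyclic isogenies occur over number fields of a given degree, one has to know the points of that degree on the modular curves $X_0(N)$. The rational points were found by Mazur \cite{Mazur} and Kenku (see \cite{Kenku}). In degree $2$, complex multiplication (CM) produces points for infinitely many $N$. For large $N$ these are expected to be the only quadratic points besides cusps \cite{AKNOV}, but so far the levels have had to be treated one at a time.

The hyperelliptic curves with a Jacobian of rank $0$ were treated by Bruin and Najman \cite{BN}, and the other curves of genus $2$ to $5$ by \"Ozman and Siksek \cite{OS} and by Box \cite{Box}. Najman and Vukorepa \cite{NV} completed the bielliptic case and introduced the ``going-down'' method. Ad\v{z}aga, Keller, Michaud-Jacobs, Najman, \"Ozman and Vukorepa \cite{AKNOV} reached all curves of genus at most $8$. Twelve levels $N\le 100$ were then left, and they were settled by Najman and Novak.

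\begin{theorem}[Najman--Novak \cite{NN}]\label{main}
Let $N\in\{66,70,78,82,84,86,87,88,90,93,96,99\}$. The non-cuspidal quadratic points on $X_0(N)$ are exactly those in Table~\ref{tab:points}. In particular, all of them are CM points, and there are none for $N=70,87,90,96$.
\end{theorem}

The proof in \cite{NN} maps a quadratic point to a curve $X_0(n)$ with $n\mid N$, and arrives at rational points on curves $X_0(N/k)/w_d$ and $X_0^+(k^2d)$. It then uses theorems of Momose on $X_0^+(M)$, Coleman integration by computer for $N=82,86,99$, and the rational points of the genus $2$, rank $2$ curve $X_0^*(93)$ from \cite{ACKP}. Further computations deal with the exceptional points of $X_0(n)$ and with the CM points.

We need none of this. A non-CM point is determined by its \emph{two} images on $X_0(n)$, and when both are used the curves $X_0^+(k^2d)$ never appear. The exceptional points are removed by comparing the two images locally. Finally, the relevant quotients $X_0(N)/w_d$ have so few points over $\F_2$, $\F_3$ or $\F_5$ that the cusps and CM points leave no room for others. For $N=99$ a single fibre of a map of degree $3$ plays the same role. No equation for $X_0(N)$ or $X_0(N)/w_d$ is used, and no integral is evaluated. Like \cite{NN}, we do rely on the results of \cite{BN,OS,Box} at levels $n\le48$, stated in Theorem~\ref{input}. We also use standard tables of newforms and elliptic curves.

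Several ideas come from earlier work. The levels $84,88,90$ are handled as in \cite{NN}. Our argument for $96$ is a matrix form of the one given there, which already uses two images. Comparing two images in a finite Mordell--Weil group by reduction at a bad prime is in the spirit of Momose \cite{Momose}, and the use of $1-w$ to remove the rank is familiar from \cite{NV,AKNOV}. Lemma~\ref{real} is a classical obstruction at the real place (compare \cite{Ogg}). Lemma~\ref{disc} is the simplest case of the Chabauty--Coleman method \cite{Coleman,Stoll}, or of Mazur's formal immersion argument \cite{Mazur}. We count CM points with the quadratic forms of \cite{GKZ}; an algorithm for general modular curves is given in \cite{Novak}.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:down} contains the general lemmas. Theorem~\ref{main} is proved in Section~\ref{sec:results}, and the points are listed in Section~\ref{sec:tables}.

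\section{Conventions and notation}\label{sec:notation}

A non-cuspidal point of $X_0(N)$ is represented by a pair $(E,C)$ with $C$ cyclic of order $N$, or by a point $\tau$ of the upper half-plane. Complex conjugation acts by $\tau\mapsto-\bar\tau$. The term \emph{non-CM point} always excludes the cusps. For $d\mid N$ with $\gcd(d,N/d)=1$, the Atkin--Lehner involution $w_d$ replaces $E$ by $E/C[d]$.

If $E$ has no CM and $E'$ is isogenous to $E$, then $\operatorname{Hom}(E,E')\simeq\Z$, so up to sign there is just one cyclic isogeny $E\to E'$. Hence a non-CM point $P=(E,C)$ is determined by $j(E)$ and $j(E/C)$, and its Atkin--Lehner translates have distinct $j$-invariants. Moreover, a matrix in $\mathrm{GL}_2(\Q)$ that fixes a non-CM $\tau$ is scalar.

We write $N=pn$ with $p$ prime. The two degeneracy maps $X_0(N)\to X_0(n)$ are
$$\pi_1(E,C)=(E,C[n]),\qquad \pi_2(E,C)=(E/C[p],\,C/C[p]),$$
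that is, $\tau\mapsto\tau$ and $\tau\mapsto p\tau$. They commute with $w_d$ when $p\nmid d$. If $p\nmid n$, then $\pi_2=\pi_1\circ w_p$.

\emph{Throughout, $P=(E,C)$ is a hypothetical non-CM quadratic point on $X_0(N)$.} Its field of definition is $K$, the non-trivial automorphism of $K$ is $\sigma$, and we take $E$ and $C$ to be defined over $K$. We put
$$P_i=\pi_i(P),\qquad D_i=P_i+P_i^\sigma\qquad(i=1,2).$$
Note that $P_1\ne P_2$. None of the curves $X_0(n)$ below has a non-CM rational point \cite{Mazur,Kenku}, so their non-CM points over $K$ are quadratic.

A bar over a curve, a point on it or a differential denotes reduction. For an abelian variety over $\Q_\ell$ with good reduction, the torsion in the kernel of reduction is trivial if $\ell$ is odd, and is killed by $2$ if $\ell=2$.

\section{The ``going-down'' method with two maps}\label{sec:down}

The first lemma takes the place of the case distinction in \cite{NV,NN}.

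\begin{lemma}\label{two}
\begin{enumerate}
\item[(a)] If $p\nmid d$ and $P_i^\sigma=w_dP_i$ for $i=1,2$, then $P^\sigma=w_dP$.
\item[(b)] If $p\nmid n$ and $D_1=D_2$, then $P^\sigma=w_pP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two images of a non-CM point determine $j(E)$ and $j(E/C)$, and hence the point. In (a), the points $P^\sigma$ and $w_dP$ have the same images. In (b), we have $P_1^\sigma=P_2$ because $P_1\neq P_2$, so both $P^\sigma$ and $w_pP$ have images $(P_2,P_1)$.
\end{proof}

\begin{lemma}\label{congruence}
If $p\nmid n$, then $D_1$ and $D_2$ have the same reduction modulo $p$.
\end{lemma}

\begin{proof}
Reduce at a prime of $K$ above $p$, and let $F$ be the Frobenius map of $X_0(n)_{\F_p}$. The fibre of $X_0(N)$ at $p$ consists of two copies of $X_0(n)_{\F_p}$, on which $(\pi_1,\pi_2)$ restricts to $(1,F)$ and $(F,1)$ \cite{DR}. Thus $\bar P_2=F\bar P_1$ or $\bar P_1=F\bar P_2$. These points are defined over $\F_{p^2}$, so $\bar P_2=F\bar P_1$ in both cases. The same holds for $P^\sigma$, whence $\bar D_2=F\bar D_1$. Since $D_1$ is rational, $F\bar D_1=\bar D_1$.
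\end{proof}

\begin{lemma}\label{real}
If $p\nmid n$, the field $K$ is imaginary and $P^\sigma=w_pP$, then $p$ is a square modulo $n$.
\end{lemma}

\begin{proof}
We have $-\bar\tau=\mat{pa}{b}{Nc}{pe}\tau$ for an Atkin--Lehner matrix of determinant $p$. Then $\gamma=\mat{-pa}{-b}{Nc}{pe}$ interchanges $\tau$ and $\bar\tau$, so $\gamma^2$ is scalar and $\gamma$ is not. Hence $\gamma$ has trace $0$. This gives $a=e$ and $p=(pa)^2-Nbc$.
\end{proof}

If $P^\sigma=w_dP$, then $P$ and its Atkin--Lehner translates give rational points on
$$Y=X_0(N)/w_d.$$
Let $\ell\nmid N$ be a prime and let $\mathcal Y$ be the smooth model of $Y$ over $\Z_\ell$. The Jacobian of $Y$ is isogenous to a product of abelian varieties attached to newforms $f$. Let $A$ be the quotient belonging to those $f$ with $L(f,1)\ne0$. By Kolyvagin and Logachev \cite{KL}, the group $A(\Q)$ is finite. We call $\omega\in H^0(\mathcal Y,\Omega^1)$ a \emph{vanishing differential} if it is pulled back from $A_{\Q_\ell}$. The $\ell$-adic integral of such a differential between two rational points is zero.

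\begin{lemma}\label{disc}
Let $y\in\bar Y(\F_\ell)$, with local parameter $t$. Suppose that some vanishing differential reduces to $(a_0+a_1t+\cdots)\,dt$, where $a_0\neq0$, and where $a_1=0$ if $\ell=2$. Then at most one point of $Y(\Q)$ reduces to $y$.
\end{lemma}

\begin{proof}
Let $Q,Q'\in Y(\Q)$ reduce to $y$. Lift $t$ to a parameter that vanishes at $Q$, write the differential as $\sum c_kt^k\,dt$ with $c_k\in\Z_\ell$, and put $s=t(Q')\in\ell\Z_\ell$. Integration gives
$$0=s\left(c_0+\tfrac{c_1}{2}s+\tfrac{c_2}{3}s^2+\cdots\right).$$
Here $c_0$ is a unit and all later terms in the bracket lie in $\ell\Z_\ell$. Hence $s=0$.
\end{proof}

We now state what we use about the lower levels. For $n=26,29,31,35,41,43$ put $\iota=w_n$, and for $n=33$ put $\iota=w_{11}$. For $n=48$ let $\iota$ be the involution induced by $\beta=\mat{-6}{1}{-48}{6}$. Except for $n=43$, where the curve is not hyperelliptic, $\iota$ is the hyperelliptic involution. A \emph{non-CM} quadratic point $R$ on $X_0(n)$ will be called \emph{exceptional} if $R^\sigma\ne\iota R$. For $n=42,44,45$ we call every non-CM quadratic point exceptional.

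\begin{theorem}[Bruin--Najman \cite{BN}, \"Ozman--Siksek \cite{OS}, Box \cite{Box}]\label{input}\leavevmode
\begin{enumerate}
\item[(a)] For $n=26,29,31$ the group $J_0(n)(\Q)$ is finite. The group $(1-w_{43})J_0(43)(\Q)$ is killed by $7$.
\item[(b)] For $n=35,42,44,48$ there are no exceptional points.
\item[(c)] For $n=43,45$ there are at most four exceptional points over any one quadratic field.
\item[(d)] For $n=29,31,43$ all exceptional points are defined over imaginary fields.
\item[(e)] On the model $y^2-(x^4+x^2+1)y=2x^6-2x^5+11x^4-10x^3+20x^2-11x+8$ of $X_0(33)$, the cusps are the points with $x=1,\infty$, and the exceptional points satisfy
$$x-1\in\left\{-2\pm\sqrt{-2},\ \tfrac{-2\pm\sqrt{-2}}2,\ \tfrac{-1\pm\sqrt{-7}}2,\ \tfrac{-3\pm3\sqrt{-7}}4\right\}.$$
On the model $y^2-(x^4+x)y=-x^7-2x^6+2x^5+5x^4+2x^3-4x^2-5x-2$ of $X_0(41)$, the cusps are the points with $x=\infty$, and the exceptional points satisfy $x=\frac{-1\pm\sqrt{-1}}2$.
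\end{enumerate}
\end{theorem}

\section{Results}\label{sec:results}

We first find the CM points, and then show for each $N$ that $P$ cannot exist. Table~\ref{tab:levels} gives the level $n$ that we go down to, and the value of $d$ for which we shall prove $P^\sigma=w_dP$. A dash means that no quotient is needed.

\begin{table}[H]
\centering\small
\begin{tabular}{c|cccccccccccc}
$N$&66&70&78&82&84&86&87&88&90&93&96&99\\ \hline
$n$&33&35&26&41&42&43&29&44&45&31&48&33\\
$d$&11&35&3 or 26&41&--&43&29&--&--&31&--&11
\end{tabular}
\medskip
\caption{The levels}\label{tab:levels}
\end{table}

Table~\ref{tab:forms} lists, with multiplicity, the newform orbits occurring in the $w_d$-invariant part of $S_2(\Gamma_0(N))$, and the trace of $T_\ell$ on each of them \cite{LMFDB}. We write 66a for 66.2.a.a, and so on. All of them have $L(f,1)\neq0$, except those marked $\dagger$. By the Eichler--Shimura relation, $\#\bar Y(\F_\ell)$ is $\ell+1$ minus the sum of the traces.

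\begin{table}[H]
\centering\small
\begin{tabular}{cclclc}
\toprule
$(N,d)$&$g(Y)$&newforms&$\ell$&traces&$\#\bar Y(\F_\ell)$\\ \midrule
$(66,11)$&2&66a, 66b&5&$0,\,2$&4\\
$(70,35)$&2&14a, 70a&3&$-2,\,0$&6\\
$(78,3)$&5&26a, 26b, 39a, 39a, 78a&5&$-3,\,-1,\,2,\,2,\,2$&4\\
$(78,26)$&3&39a, 39b&5&$2,\,0$&4\\
$(82,41)$&3&82a$^\dagger$, 82b&3&$-2,\,0$&6\\
$(86,43)$&4&43a$^\dagger$, 43a$^\dagger$, 86b&3&$-2,\,-2,\,1$&7\\
$(87,29)$&2&87a&2&$1$&2\\
$(93,31)$&5&93a$^\dagger$, 93b&2&$-3,\,0$&6\\ \bottomrule
\end{tabular}
\medskip
\caption{The quotients $Y=X_0(N)/w_d$}\label{tab:forms}
\end{table}

For $N=82,86,87,93$ we write $w$ for the involution of $Y$ induced by $w_p$. It interchanges the two cusps of $Y$, both of which are rational. The function $q=e^{2\pi i\tau}$ is a parameter of $\mathcal Y$ along the cusp $\infty$, and a $w_d$-invariant cusp form $f$ with integer coefficients gives a differential $f\,dq/q$ on $\mathcal Y$. We put $\phi=\frac{1+\sqrt5}2$.

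\subsection{The CM points}\label{sec:cm}

A CM point $\tau$ satisfies a unique equation $Na\tau^2+b\tau+c=0$ with $a>0$ and $\gcd(a,b,c)=1$. The endomorphisms that preserve the level structure form the order $\OO=\Z[Na\tau]$ of discriminant $\Delta=b^2-4Nac$. The class of $b$ modulo $2N$ is characterized by the fact that $(\sqrt\Delta-b)/2$ kills the cyclic subgroup. The full endomorphism ring has discriminant $\Delta/r^2$, where $r=\gcd(N,b,c)$.

By \cite[\S I.1]{GKZ}, a triple $(\Delta,\ b\bmod 2N,\ r)$ occurs if and only if $b^2\equiv\Delta\pmod{4N}$ and
$$r\mid m,\quad \gcd(r,m/r)=1,\qquad\text{where } m=\gcd\Bigl(N,\,b,\,\frac{b^2-\Delta}{4N}\Bigr).$$
It then belongs to exactly $h(\Delta)$ points. By the main theorem of complex multiplication, the absolute Galois group of $\Q(\sqrt\Delta)$ preserves the triple and acts through a free action of $\operatorname{Pic}\OO$. So these $h(\Delta)$ points form one orbit. Complex conjugation replaces $b$ by $-b$. The degree of the point is therefore $h(\Delta)$ if $N\mid b$, and $2h(\Delta)$ otherwise. Note that $N\mid b$ implies $N\mid\Delta$.

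The values of $|\Delta|$ with $h(\Delta)=2$ are 15, 20, 24, 32, 35, 36, 40, 48, 51, 52, 60, 64, 72, 75, 88, 91, 99, 100, 112, 115, 123, 147, 148, 187, 232, 235, 267, 403, 427. The only multiples of our levels among them are $88$ and $99$. If $N=88$ divides $b$, then $32\mid\Delta$, which excludes $\Delta=-88$. The case $N=b=-\Delta=99$ gives one conjugate pair, defined over $\Q(j)=\Q(\sqrt{33})$.

The values of $|\Delta|$ with $h(\Delta)=1$ are 3, 4, 7, 8, 11, 12, 16, 19, 27, 28, 43, 67, 163. None is a multiple of $N$, so each triple with $0<b<N$ gives one conjugate pair over $\Q(\sqrt\Delta)$. The congruence $b^2\equiv\Delta\pmod{4N}$ leaves only $|\Delta|=4,7,8,12,16,28$ if $2\mid N$, and only $|\Delta|=3,8,11,12,27$ if $3\mid N$. Its solutions are listed in the last column of Table~\ref{tab:points}. This proves that the table contains exactly the quadratic CM points.

Now let $N=pd$ be $82$, $86$ or $93$. For the points in the table we have $m\mid p$. The involution $w_d$ preserves $\Delta$, $r$ and $b\bmod 2p$, and changes the sign of $b\bmod d$. So it acts as complex conjugation whenever $p\mid b$, and each such pair gives a rational point of $Y$. There are $4$, $5$ and $4$ such pairs respectively. Together with the cusps, they give
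\begin{equation}\label{known}
6,\ 7,\ 6\ \text{ cuspidal or CM points of }Y(\Q)\ \text{ for }\ N=82,\ 86,\ 93.
\end{equation}
The involution $w$ preserves $\Delta$ and replaces $r$ by $m/r$.

\subsection{The cases where $X_0(n)$ has finitely many quadratic points}

For $N=84$ and $88$, the point $P_1$ contradicts Theorem~\ref{input}(b). For $N=90$, the eight Atkin--Lehner translates of $P$ have distinct $j$-invariants. Their images are eight exceptional points of $X_0(45)(K)$, which contradicts Theorem~\ref{input}(c).

\subsection{The cases where the hyperelliptic involution of $X_0(n)$ is Atkin--Lehner}\label{sec:hyp}

\begin{proposition}\label{descent}
For $N=66,70,78,82,87,93,99$ we have $P^\sigma=w_dP$, with $d$ as in Table~\ref{tab:levels}.
\end{proposition}

\begin{proof}
Let first $N=78,87,93$, so that $p=3$. The group $J_0(n)(\Q)$ is finite and so injects modulo $3$. Lemma~\ref{congruence} therefore shows that $D_1$ and $D_2$ are linearly equivalent. If $D_1\ne D_2$, both are fibres of the hyperelliptic map, and $P^\sigma=w_nP$ by Lemma~\ref{two}(a). If $D_1=D_2$, then $P^\sigma=w_3P$ by Lemma~\ref{two}(b). This settles $N=78$. For $n=29,31$ the second case cannot occur. Indeed, $P_1$ would be exceptional, since $j(w_3P)\neq j(w_nP)$. Then $K$ would be imaginary by Theorem~\ref{input}(d). As $3$ is not a square modulo $29$ or $31$, this contradicts Lemma~\ref{real}.

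For the other levels it suffices, by Lemma~\ref{two}(a), to show that neither $P_1$ nor $P_2$ is exceptional. For $N=70$ this is Theorem~\ref{input}(b). So let $N=66,82,99$, and suppose that one of them is exceptional.

The models in Theorem~\ref{input}(e) are smooth over $\Z_2$, and $x-1$ or $1/x$ is a parameter along each cusp. The listed coordinates show that every exceptional point meets a cusp at exactly one prime above $2$. This prime has residue field $\F_2$, and the parameter has valuation $1$ there. So $j$ has a pole there whose order is the width of the cusp, which divides $n$.

Thus $E$ has potentially multiplicative reduction at exactly one prime $\fl\mid 2$ of $K$. For $E'/K$ geometrically isogenous to $E$, put $\nu(E')=-v_\fl(j(E'))>0$. By the theory of the Tate curve, an isogeny of prime degree $k$ multiplies $\nu$ by $k$ if its kernel is $\mu_k$, and by $1/k$ otherwise. No such $E'$ is $d$-isogenous to $E'^\sigma$. Indeed, if $\fl^\sigma\ne\fl$ then $E'^\sigma$ has potentially good reduction at $\fl$, and if $\fl^\sigma=\fl$ then $\nu(E'^\sigma)=\nu(E')$. It follows that if $E'$ has a $K$-rational cyclic subgroup of order $n$, then it gives an exceptional point, and so $\nu(E')\mid n$.

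For $N=66,82$, this makes both $\nu(E)$ and $\nu(E/C[2])$ odd, although their ratio is $2^{\pm1}$. For $N=99$, the curve $E/C[3]$ has two $K$-rational subgroups of order $3$, with quotients $E$ and $E/C[9]$. Its Tate parameter has at most one cube root in $K_\fl$, because the residue field is $\F_2$. So exactly one of the two subgroups is $\mu_3$. Hence $\nu(E)$ and $\nu(E/C[9])$ have ratio $9^{\pm1}$, although both divide $33$.
\end{proof}

We now show that $Y(\Q)$ has no room for the image of $P$, leaving $N=93$ to Section~\ref{sec:93}.

\smallskip\noindent
\emph{The levels $66,70,78$.} Here all differentials are vanishing, $\ell$ is odd, and the canonical system of $\bar Y$ has no base point. By Lemma~\ref{disc}, $\#Y(\Q)\le\#\bar Y(\F_\ell)\le6$. But $Y$ has four rational cusps, and the eight translates of $P$ would give four more rational points.

\smallskip\noindent
\emph{The level $87$.} The two points of $\bar Y(\F_2)$ are the cusps. Write the newform 87a, which is $q+\phi q^2+\cdots$, as $f_1+\phi f_2$ with $f_i\in\Z[[q]]$. Then $f_1\,dq/q=(1+0\cdot q+\cdots)\,dq$. So Lemma~\ref{disc} applies at $\infty$, and by symmetry at the other cusp. Hence $Y(\Q)$ consists of the cusps.

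\smallskip\noindent
\emph{The level $82$.} Write the newform 82b, which is $q+q^2+\sqrt2\,q^3+\cdots$, as $f_1+\sqrt2f_2$ with $f_i\in\Z[[q]]$. The vanishing differentials $\omega_i=f_i\,dq/q$ satisfy $w^*\omega_i=-\omega_i$. Modulo $3$, the differential $\bar\omega_2$ has a double zero at each cusp, and so no other zero, since the genus is $3$. The differential $\bar\omega_1$ does not vanish at the cusps. So Lemma~\ref{disc} applies at every point and gives $\#Y(\Q)\le6$. By \eqref{known}, all rational points are cusps or CM points.

\smallskip\noindent
\emph{The level $99$.} The elliptic curve $B\colon y^2+y=x^3-3x-5$ (99d1 in \cite{Cremona}) has $B(\Q)=\{0\}$ and a modular parametrization $\psi\colon X_0(99)\to B$ of degree $6$. Its newform has $a_{11}=-1$, so it is invariant under $w_{11}$. Therefore $\psi\circ w_{11}-\psi$ is constant. Being rational, this constant is $0$. So $\psi$ induces a map $Y\to B$ of degree $3$, and $\#Y(\Q)\le3$. But $0$, $\infty$, $P$ and $w_9P$ would give four rational points.

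\subsection{The case $X_0(86)$}

Put $\delta_i=[D_i-\iota D_i]=(1-\iota)[D_i-(0)-(\infty)]$ in $J_0(43)(\Q)$. These classes are killed by $7$ and agree modulo $2$ by Lemma~\ref{congruence}. So $\delta_1=\delta_2$.

Suppose that $\delta_1\ne0$. Then $P_1$ and $P_2$ are exceptional. By Theorem~\ref{input}(c), the four points of $D_1+\iota D_1$ are all the exceptional points over $K$, so $D_2$ is $D_1$ or $\iota D_1$. The latter would give $\delta_2=-\delta_1\ne\delta_1$. Hence $D_2=D_1$, and $P^\sigma=w_2P$ by Lemma~\ref{two}(b). This contradicts Lemma~\ref{real}, because $K$ is imaginary and $2$ is not a square modulo $43$.

So $\delta_1=\delta_2=0$. Since $X_0(43)$ is not hyperelliptic, $D_i=\iota D_i$, which means $P_i^\sigma=w_{43}P_i$. By Lemma~\ref{two}(a), $P^\sigma=w_{43}P$.

Write the newform 86b, which is $q+q^2+\phi q^3+q^4+\cdots$, as $f_1+\phi f_2$ with $f_i\in\Z[[q]]$, and put $\omega_i=f_i\,dq/q$. Again $w^*\omega_i=-\omega_i$. We claim that $\bar\omega_1$ and $\bar\omega_2$ have no common zero modulo $3$. The function
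$$u=\bar\omega_1/\bar\omega_2=q^{-2}+q^{-1}+\cdots$$
is $w$-invariant, so it has even degree and a double pole at each cusp. A common zero would force $\deg u<2g(Y)-2=6$, so $u$ would have no other poles. The newform 43a is $f=q-2q^2+\cdots$, and it gives the $w$-invariant regular differential
$$\eta=\bigl(f(q)+2f(q^2)\bigr)\,dq/q=(1+0\cdot q+\cdots)\,dq$$
on $\mathcal Y$. Then $u\bar\eta$ would be regular away from the cusps, with residue $1$ at each of the two. Since $2\ne0$ in $\F_3$, this contradicts the residue theorem.

Lemma~\ref{disc} now gives $\#Y(\Q)\le7$, and by \eqref{known} all rational points are cusps or CM points.

\subsection{The case $X_0(93)$}\label{sec:93}

We work modulo $2$. Let $\rho\colon Y\to Z=Y/w$ be the quotient map. The curve $Z$ has genus $2$ and its differentials come from 93a. The differentials on $Y$ with $w^*\omega=-\omega$ come from 93b. So the latter are vanishing, and $[Q-wQ]$ is torsion for every $Q\in Y(\Q)$. As $w$ moves the cusps of $\bar Y$, the map $\bar\rho\colon\bar Y\to\bar Z$ is a separable double cover, \'etale away from the fixed points of $w$.

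By Table~\ref{tab:forms}, $\#\bar Z(\F_2)=6$. So all three rational fibres of the hyperelliptic map of $\bar Z$ split, and \emph{no point of $\bar Z(\F_2)$ is a Weierstrass point}. We use this twice.

\begin{lemma}\label{moved}
Reduction maps the points of $Y(\Q)$ moved by $w$ injectively to the points of $\bar Y(\F_2)$ moved by $w$.
\end{lemma}

\begin{proof}
Suppose that $Q\in Y(\Q)$ satisfies $Q\ne wQ$ and $\bar Q=w\bar Q$. The torsion class $[Q-wQ]$ reduces to zero, so there is a function $u$ with divisor $2Q-2wQ$. Then $u+u\circ w$ is a function on $Z$ with polar divisor $2\rho(Q)$. So $\rho(Q)$, and hence its reduction, is a Weierstrass point, which is impossible.

Now let $y\in\bar Y(\F_2)$ be moved by $w$. A local parameter $t$ at $\bar\rho(y)$ is also one at $y$. Since $\bar\rho(y)$ is not a Weierstrass point, $\bar Z$ has a regular differential $\eta=(1+0\cdot t+\cdots)\,dt$. By Lemma~\ref{disc}, it is enough to lift $\bar\rho^*\eta$ to a vanishing differential.

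The line bundle $\bar\rho_*\OO_{\bar Y}/\OO_{\bar Z}$ has Euler characteristic $-4+1=-3$, so it has degree $-2$ and no non-zero sections. Hence $H^1(\bar Z,\OO)\to H^1(\bar Y,\OO)$ is injective, and by duality the trace map on regular differentials is surjective. Choose $\omega\in H^0(\mathcal Y,\Omega^1)$ such that $\bar\omega$ has trace $\eta$. Then $\omega-w^*\omega$ is a vanishing differential. In characteristic $2$, its reduction is $\bar\omega+w^*\bar\omega=\bar\rho^*\eta$.
\end{proof}

The unique point of $Y$ with $\Delta=-3$ is rational and fixed by $w$. So $w$ fixes one of the six points of $\bar Y(\F_2)$ and, being an involution, moves at most four of them. By Lemma~\ref{moved}, it moves at most four points of $Y(\Q)$. It does move the two cusps and the two rational points with $\Delta=-27$. By Proposition~\ref{descent}, the image of $P$ would be a fifth.

\subsection{The case $X_0(96)$}

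Let $\tau$ and $\tau'$ represent $P$ and $P^\sigma$. By Theorem~\ref{input}(b) we have $P_i^\sigma=\iota P_i$ for $i=1,2$. So $\tau'=\gamma_1\tau$ and $2\tau'=\gamma_2(2\tau)$ with $\gamma_1,\gamma_2\in\Gamma_0(48)\beta$. Write $\gamma_1=\mat abce$. The matrices $\mat a{2b}{c/2}e$ and $\gamma_2$ agree at the non-CM point $2\tau$ and have the same determinant, so they are equal up to sign. But every matrix in $\Gamma_0(48)\beta$ has an odd upper right entry. This contradiction completes the proof of Theorem~\ref{main}.\qed

\section{Tables}\label{sec:tables}

The column CM gives the discriminant of the endomorphism ring. The multiplicity is the number of Galois conjugate pairs with the given $j$-invariant. The last column gives the invariants $(\Delta;b)$ of Section~\ref{sec:cm}, with one value $0<b\le N$ for each pair. The value of $r$ is determined by $\Delta/r^2=\mathrm{CM}$.

\begin{table}[H]
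\centering\small
\begin{tabular}{cccccl}
\toprule
$N$&Field&$j$-invariant&CM&multiplicity&$(\Delta;b)$\\ \midrule
66&$\Q(\sqrt{-2})$&$8000$&$-8$&2&$(-8;16,28)$\\ \midrule
78&$\Q(\sqrt{-3})$&$0$&$-3$&1&$(-12;66)$\\
&$\Q(\sqrt{-3})$&$54000$&$-12$&1&$(-12;66)$\\ \midrule
82&$\Q(\sqrt{-1})$&$1728$&$-4$&2&$(-4;18)$, $(-16;36)$\\
&$\Q(\sqrt{-1})$&$287496$&$-16$&1&$(-16;36)$\\
&$\Q(\sqrt{-2})$&$8000$&$-8$&1&$(-8;60)$\\ \midrule
84&$\Q(\sqrt{-3})$&$54000$&$-12$&2&$(-12;18,66)$\\ \midrule
86&$\Q(\sqrt{-3})$&$0$&$-3$&1&$(-12;26)$\\
&$\Q(\sqrt{-3})$&$54000$&$-12$&1&$(-12;26)$\\
&$\Q(\sqrt{-7})$&$-3375$&$-7$&3&$(-7;37,49)$, $(-28;74)$\\
&$\Q(\sqrt{-7})$&$16581375$&$-28$&1&$(-28;74)$\\
&$\Q(\sqrt{-2})$&$8000$&$-8$&1&$(-8;32)$\\ \midrule
88&$\Q(\sqrt{-7})$&$-3375$&$-7$&4&$(-7;53,75)$, $(-28;26,70)$\\
&$\Q(\sqrt{-7})$&$16581375$&$-28$&4&$(-28;18,26,62,70)$\\ \midrule
93&$\Q(\sqrt{-3})$&$0$&$-3$&2&$(-3;51)$, $(-27;33)$\\
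&$\Q(\sqrt{-3})$&$54000$&$-12$&1&$(-12;84)$\\
&$\Q(\sqrt{-3})$&$-12288000$&$-27$&1&$(-27;33)$\\
&$\Q(\sqrt{-11})$&$-32768$&$-11$&2&$(-11;19,43)$\\ \midrule
99&$\Q(\sqrt{-2})$&$8000$&$-8$&2&$(-8;28,82)$\\
&$\Q(\sqrt{-11})$&$-32768$&$-11$&1&$(-11;77)$\\
&$\Q(\sqrt{33})$&$j_\pm$&$-99$&1&$(-99;99)$\\ \bottomrule
\end{tabular}
\medskip
\caption{All non-cuspidal quadratic points. Here $j_\pm=-18808030478336\pm3274057859072\sqrt{33}$. There are no such points for $N=70,87,90,96$.}\label{tab:points}
\end{table}

\end{document}
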